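\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Problem}
\newtheorem*{thmbw}{Theorem BW}
\newtheorem*{thml}{Theorem L}
\newtheorem*{thmap}{Theorem AP}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cG{{\mathcal G}}
\def\cJ{{\mathcal J}}
\def\cS{{\mathcal S}}
\def\cV{{\mathcal V}}
\def\leq{\leqslant}
\def\geq{\geqslant}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\adj}{adj}

\title{Operator semigroups with one-point or unimodular spectra}
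\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kaplansky's theorem, which contains the theorems of Levitzki and
Kolchin, says that a multiplicative semigroup of matrices with
one-point spectra is triangularizable. We prove it for all semigroups
of scalar plus compact operators on a complex Banach space, with no
Schatten class assumption.

More generally, a semigroup of arbitrary bounded operators with
one-point spectra on an infinite dimensional space has a non-trivial
hyperinvariant subspace as soon as two of its members differ by a
non-zero compact operator. We also show that if all spectra in a
semigroup of scalar plus compact operators lie on the unit circle,
then so do all spectra in the group it generates. Without compactness
the passage from a semigroup to its group breaks down: we construct
operators $A,B$ on $\ell_2$ such that every product of $A$ and $B$
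has spectrum $\{1\}$, while the spectral radius of $AB^{-1}$ exceeds
$1$. The main tool is an inequality for the joint spectral radius,
valid in every Banach algebra.
\end{abstract}

\section{Introduction}

All Banach spaces and Banach algebras below are complex and non-zero,
and Banach algebras have a unit. We write $\T$ for the unit circle,
$\N$ for the positive integers and $\Z_+$ for $\N\cup\{0\}$. The
algebra of bounded operators on a Banach space $X$ is $L(X)$, and
$K(X)$ is its ideal of compact operators. The spectrum and the
spectral radius of $a$ are $\sigma(a)$ and $r(a)$. A {\it semigroup}
is a non-empty set closed under multiplication. It need not be
commutative, closed or bounded.

\subsection{Notation and Definitions}

An element $a$ of a Banach algebra is {\it quasinilpotent} if
$\sigma(a)=\{0\}$ and {\it unipotent} if $\sigma(a)=\{1\}$. A compact
quasinilpotent operator is a {\it Volterra operator}. Elements of
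$\C I+K(X)$ are called {\it scalar plus compact}. A set of operators
on $X$ is {\it irreducible} if its only common closed invariant
subspaces are $\{0\}$ and $X$. It is {\it triangularizable} if some
maximal chain of closed subspaces of $X$ consists of its invariant
subspaces. A closed subspace is {\it hyperinvariant} for the set if
it is invariant for the set and for its commutant.

Let $M$ be a non-empty bounded subset of a Banach algebra. Let
$\|M\|=\sup_{a\in M}\|a\|$, let $M^n$ be the set of all products of
$n$ elements of $M$, and let $M^0=\{1\}$. The {\it joint spectral
radius} \cite{rs} and the {\it Berger--Wang radius} \cite{bw} of $M$
are
$$
\rho(M)=\lim_{n\to\infty}\|M^n\|^{1/n}\qquad\text{and}\qquad
\rho_*(M)=\limsup_{n\to\infty}\ \sup_{a\in M^n}r(a)^{1/n}.
$$
If $M\subset L(X)$, then $\rho_e(M)$ is the joint spectral radius of
the image of $M$ in $L(X)/K(X)$. It is $0$ when $\dim X<\infty$. The
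sets $M^{-1}$ and $M-1$ are defined elementwise.

We rely on two known theorems. The first is the generalized
Berger--Wang formula of Shulman and Turovskii \cite{st12}; another
proof was given by Morris \cite{mor}.

\begin{thmbw}
If $M$ is a finite subset of $L(X)$, then
$\rho(M)=\max\{\rho_*(M),\rho_e(M)\}$.
\end{thmbw}

The second is Lomonosov's lemma \cite{lom}, together with a standard
consequence, see \cite{rr}.

\begin{thml}
Let $\cA$ be a subalgebra of $L(X)$ such that $\cA x$ is dense in $X$
for each non-zero $x\in X$, and let $K\neq0$ be a compact operator.
Then $1$ is an eigenvalue of $AK$ for some $A\in\cA$. Consequently,
every algebra of Volterra operators is triangularizable.
\end{thml}

Non-zero spectral points of a compact operator are isolated, and so
they persist under small perturbations. We use this in the form
\begin{equation}\label{lsc}
r(K)\leq\liminf_{n\to\infty}r(A_n)\quad\text{if $K$ is compact and
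$\|A_n-K\|\to0$.}
\end{equation}

\subsection{Results}

Levitzki \cite{lev} proved that a semigroup of nilpotent matrices is
triangularizable, and Kolchin \cite{kol} proved the same for
unipotent matrices. Kaplansky \cite{kap} unified the two statements:
it is enough that each matrix has only one eigenvalue. Nordgren,
Radjavi and Rosenthal \cite{nrr} carried theorems of this type over
to Hilbert space under Schatten class hypotheses, which make traces
available; see also the monograph \cite{rr}. This left the problem of
whether compactness alone suffices. For Levitzki's theorem it was
solved by Turovskii \cite{tur}, who showed that every semigroup of
Volterra operators is triangularizable. Shulman and Turovskii
\cite{st00} then proved Engel's theorem for Lie algebras $\mathcal L$
of Volterra operators. Their proof triangularizes the unipotent group
$\exp\mathcal L$, and it depends on the complex one-parameter
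subgroups of this group. As far as we know, the theorems of Kolchin
and Kaplansky for semigroups of scalar plus compact operators have
remained open. Our first result establishes both.

\begin{theorem}\label{kap}
Let $X$ be an infinite dimensional Banach space and let $\cS$ be a
semigroup of scalar plus compact operators on $X$, each having a
one-point spectrum. Then the compact parts of the members of $\cS$
generate an algebra of Volterra operators. In particular, $\cS$ is
triangularizable.
\end{theorem}

For the existence of invariant subspaces, much less compactness is
needed. In the next theorem no member of the semigroup has to be
scalar plus compact.

\begin{theorem}\label{hyp}
Let $X$ be an infinite dimensional Banach space and let $\cS\subset
L(X)$ be a semigroup of operators with one-point spectra. Suppose
that $A-\mu B$ is compact and non-zero for some $A,B\in\cS\cup\{I\}$
and $\mu\in\C$. Then $\cS$ has a non-trivial hyperinvariant subspace.
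\end{theorem}

The case $\mu=0$ with $A$ quasinilpotent belongs to Turovskii's
circle of results \cite{tur,st00}. Applying the theorem to the two
products $AB$ and $BA$, we get the following.

\begin{corollary}
Let $\cS$ be a semigroup of operators with one-point spectra on an
infinite dimensional Banach space. If $AB-BA$ is compact and non-zero
for some $A,B\in\cS$, then $\cS$ has a non-trivial hyperinvariant
subspace.
\end{corollary}

For matrices there is no real difference between semigroups and
groups in such questions, because the Zariski closure in $GL_n(\C)$
of a semigroup is a group. In infinite dimensions the difference is
real. Even the spectral hypothesis need not pass to the generated
group.

\begin{theorem}\label{exa}
There exist $A,B\in L(\ell_2)$ such that every member of the
semigroup generated by $A$ and $B$ is unipotent, while
$r(AB^{-1})>1$.
\end{theorem}

This is a unipotent counterpart of Guinand's example \cite{gui} of a
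semigroup of nilpotent operators whose linear span contains a
non-quasinilpotent operator. Theorem~\ref{kap} rules out such
behaviour for scalar plus compact operators. It turns out that it is
ruled out under a much weaker spectral assumption.

\begin{theorem}\label{circ}
Let $\cS$ be a semigroup of scalar plus compact operators on a Banach
space such that $\sigma(T)\subseteq\T$ for every $T\in\cS$. Then
$\sigma(T)\subseteq\T$ for every $T$ in the group generated by $\cS$.
\end{theorem}

For matrices this follows from the fact that such a semigroup is
similar to a block triangular one with unitary diagonal blocks, see
Radjavi and Yahaghi \cite[Theorem~2.3]{ry}. That argument rests on
the relative compactness of bounded sets of matrices.

The positive results are derived from the following inequality, in
which no compact operators appear.

\begin{theorem}\label{main}
Let $M$ be a compact set of invertible elements of a Banach algebra
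such that $\rho(M)\leq1$ and $\rho(M^{-1})\leq1$. Then
$$
\rho(M-1)\leq 4\sup_{a\in M}r(a-1).
$$
In particular, if all elements of $M$ are unipotent, then
$\rho(M-1)=0$.
\end{theorem}

The last assertion is an analogue of Gelfand's theorem \cite{gel}
that a unipotent element with $\sup_{n\in\Z}\|a^n\|<\infty$ equals
$1$. The hypothesis concerns products of elements of $M$ and,
separately, products of their inverses. Nothing is assumed about
mixed products. The two kinds of products control the resolvents of
the elements of $M$ outside and inside $\T$ respectively, and the two
estimates are joined across $\T$ by subharmonicity. The use of
subharmonicity of the joint spectral radius comes from \cite{st00},
where it is applied to one-parameter groups. The passage across $\T$
is in the spirit of Carleman's extension of Liouville's theorem
\cite{car}.

Theorem~\ref{main} also shows that in Kolchin's theorem only the
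generators have to be unipotent.

\begin{corollary}\label{gen}
Let $X$ be a Banach space and let $\cS$ be a semigroup generated by a
set of unipotent operators from $I+K(X)$. Then either $\cS$ is
triangularizable, or some member of $\cS$ has an eigenvalue outside
the set $\T$.
\end{corollary}

\section{The joint spectral radius of resolvents}

\subsection{Auxiliary estimates}

The first lemma and its corollary are standard, see \cite{st00}. We
include the short proofs.

\begin{lemma}\label{sum}
Let $M$ be a bounded subset of a Banach algebra, $s>\rho(M)$ and
$\gamma\geq0$. Let $N$ be a non-empty set of finite or countable sums
$\sum_jc_jw_j$, where $c_j\in\C$, $w_j\in M^{n_j}$, $n_j\in\Z_+$ and
$\sum_j|c_j|s^{n_j}\leq\gamma$. Then $\rho(N)\leq\gamma$.
\end{lemma}

\begin{proof}
Choose $C$ such that $\|M^n\|\leq Cs^n$ for all $n\in\Z_+$.
Multiplying out a product of $k$ elements of $N$, we get
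$\|N^k\|\leq C\gamma^k$.
\end{proof}

\begin{corollary}\label{conv}
Let $M$ be a bounded subset of a Banach algebra.
\begin{itemize}\itemsep=-2pt
\item[\rm(\ref{conv}.1)] If $a$ lies in the absolutely convex hull of
$M$, then $r(a)\leq\rho(M)$.
\item[\rm(\ref{conv}.2)] If $\rho(M)=0$, then the linear span of
$\bigcup_{n\in\N}M^n$ consists of quasinilpotent elements.
\item[\rm(\ref{conv}.3)] If $\rho(M)\leq1$ and $f(t)=\sum_{n\geq0}c_nt^n$
has radius of convergence greater than $1$, then
$\rho(\{f(a):a\in M\})\leq\sum_{n\geq0}|c_n|$.
\end{itemize}
\end{corollary}

\begin{proof}
Apply Lemma~\ref{sum}. Let $s$ decrease to $\rho(M)$ in the first two
cases and to $1$ in the third.
\end{proof}

For $z\in\C$ put
$$
F_z(a)=(a-1)\bigl(1-z(a-1)\bigr)^{-1}
$$
whenever the inverse exists. Thus $F_0(a)=a-1$.

\begin{lemma}\label{res}
Let $M$ be as in Theorem~$\ref{main}$ and let $\re z\neq-\frac12$.
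Then $F_z(a)$ is defined for all $a\in M$, and
$$
\rho(F_z(M))\leq\frac{2}{|\re z+\frac12|}.
$$
\end{lemma}

\begin{proof}
For $|\beta|<1$ consider the function
$$
f_\beta(t)=\frac{t-1}{1-\beta t}=-1+(1-\beta)\sum_{n=1}^\infty
\beta^{n-1}t^n.
$$
The sum of the moduli of its Taylor coefficients is
$1+|1-\beta|/(1-|\beta|)$. Let $p=|1+z|$ and $q=|z|$. Then
$p^2-q^2=2\re z+1\neq0$.

If $p>q$, take $\beta=z/(1+z)$. Then $1-z(a-1)=(1+z)(1-\beta a)$.
This element is invertible because $r(a)\leq1$, and
$F_z(a)=(1+z)^{-1}f_\beta(a)$. If $q>p$, take $\beta=(1+z)/z$. Then
$1-z(a-1)=-za(1-\beta a^{-1})$. This element is invertible because
$r(a^{-1})\leq1$, and $F_z(a)=z^{-1}f_\beta(a^{-1})$.

Let $m=\max\{p,q\}$. In both cases $|1-\beta|=1/m$ and
$1-|\beta|=|p-q|/m$. Applying (\ref{conv}.3) to $M$ in the first case
and to $M^{-1}$ in the second, we obtain
$$
\rho(F_z(M))\leq\frac1m+\frac1{m|p-q|}.
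$$
It remains to note that $m\geq\frac{p+q}2\geq|\re z+\frac12|$ and
$m|p-q|\geq\frac12|p^2-q^2|=|\re z+\frac12|$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Let $\delta=\sup_{a\in M}r(a-1)$ and fix $R>0$ with $R\delta<1$. For
each $a\in M$ the function $z\mapsto F_z(a)$ is holomorphic in a
neighborhood of the disk $|z|\leq R$. The map $(z,a)\mapsto F_z(a)$
is continuous on the product of this disk and the compact set $M$.
Hence its norm is bounded there by some $C>0$. Put
$$
v_n(z)=\frac1n\log\|F_z(M)^n\|.
$$
These functions are Borel measurable, they satisfy $v_n\leq\log C$,
and $v_n(z)\to\log\rho(F_z(M))$ for each $z$ in the disk.

For $a_1,\dots,a_n\in M$ the function $z\mapsto\log\|F_z(a_1)\cdots
F_z(a_n)\|$ is subharmonic or identically $-\infty$. We write down
the mean value inequality for it and take the supremum over
$a_1,\dots,a_n$. This gives
$$
v_n(0)\leq\frac1{2\pi}\int_0^{2\pi}v_n(Re^{i\theta})\,d\theta.
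$$
Since the $v_n$ have a common upper bound, Fatou's lemma applies.
Together with Lemma~\ref{res} it yields
\begin{equation}\label{mean}
\log\rho(M-1)\leq\log2-\frac1{2\pi}\int_0^{2\pi}
\log\Bigl|R\cos\theta+\frac12\Bigr|\,d\theta.
\end{equation}
Now $|R\cos\theta+\frac12|=|g(e^{i\theta})|$, where
$g(t)=\frac12(Rt^2+t+R)$. The mean of $\log|g|$ over $\T$ is at least
$\log|g(0)|=\log(R/2)$. Thus (\ref{mean}) gives $\rho(M-1)\leq4/R$.
We finish by letting $R\to1/\delta$, or $R\to\infty$ if $\delta=0$.
\qed

\subsection{Proof of Corollary~\ref{gen}}

Suppose that all eigenvalues of members of $\cS$ lie in $\T$. Since
$\cS\subseteq I+K(X)$, all their spectra lie in $\T$. Let $M$ be a
finite set of the given generators. Products of elements of $M^{-1}$
are inverses of members of $\cS$, and so
$\rho_*(M)=\rho_*(M^{-1})=1$. Moreover, $\rho_e(M)\leq1$ and
$\rho_e(M^{-1})\leq1$. By Theorem~BW, $\rho(M)=\rho(M^{-1})=1$, and
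Theorem~\ref{main} gives $\rho(M-I)=0$. Since $M$ is arbitrary,
(\ref{conv}.2) shows that the operators $T-I$, where $T$ runs over
the generators, generate an algebra of Volterra operators. By
Theorem~L this algebra is triangularizable, and hence so is $\cS$.
\qed

\section{Semigroups with one-point spectra}

In this section $X$ is infinite dimensional. The joint spectral
radius of a finite set of non-compact operators is in general not
determined by the spectra of products. We therefore work inside one
coset of $K(X)$ at a time.

\subsection{Compact differences lie in the radical}

\begin{lemma}\label{coset}
Let $M\subset L(X)$ be a finite set contained in one coset of $K(X)$.
Suppose that every product of elements of $M$ has a one-point
spectrum. Then there is $\lambda\in\C$ such that $\rho(M-\lambda
I)=0$.
\end{lemma}

\begin{proof}
Let $t$ be the common image in $L(X)/K(X)$ of the elements of $M$. If
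$n\in\N$ and $W\in M^n$, then
$\varnothing\neq\sigma(t^n)\subseteq\sigma(W)$, and therefore
$\sigma(W)=\sigma(t^n)$. Taking $n=1$, we see that
$\sigma(t)=\{\lambda\}$ for some $\lambda$. Hence
$\sigma(W)=\{\lambda^n\}$ for all $W\in M^n$. It follows that
$\rho_*(M)=\rho_e(M)=|\lambda|$, and $\rho(M)=|\lambda|$ by
Theorem~BW. This settles the case $\lambda=0$.

Let $\lambda\neq0$ and $M_0=\lambda^{-1}M$. Then $\rho(M_0)=1$. All
products of elements of $M_0$ are unipotent, and so are their
inverses. Hence $\rho_*(M_0^{-1})=1$. Also
$\rho_e(M_0^{-1})=r(\lambda t^{-1})=1$. By Theorem~BW,
$\rho(M_0^{-1})=1$. Theorem~\ref{main} now gives $\rho(M_0-I)=0$.
\end{proof}

\begin{proposition}\label{rad}
Let $\cS\subset L(X)$ be a semigroup of operators with one-point
spectra, and let $\cB$ be the norm closed algebra generated by $\cS$
and its commutant. If $A,B\in\cS\cup\{I\}$, $\mu\in\C$ and $K=A-\mu
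B$ is compact, then $r(TK)=0$ for every $T\in\cB$. That is, $K$
belongs to the Jacobson radical of $\cB$.
\end{proposition}

\begin{proof}
The set $\{cT:c\in\C,\ T\in\cS\cup\{I\}\}$ is a semigroup of
operators with one-point spectra, and it has the same commutant as
$\cS$. Replacing $\cS$ by this set, we may assume that $I\in\cS$ and
$K=A-B$ with $A,B\in\cS$.

Let $k\in\N$ and $H_1,\dots,H_k\in\cS$. The set
$$
M=\bigl\{H_1C_1H_2C_2\cdots H_kC_k:\ C_1,\dots,C_k\in\{A,B\}\bigr\}
\subseteq\cS
$$
lies in one coset of $K(X)$. By Lemma~\ref{coset}, $\rho(M-\lambda
I)=0$ for some $\lambda$. Expanding $H_1KH_2K\cdots H_kK$, we get a
sum of $2^k$ terms $\pm W$ with $W\in M$, in which the signs add up
to zero. Hence this product lies in the linear span of $M-\lambda I$.
By (\ref{conv}.2),
\begin{equation}\label{prod}
r(H_1KH_2K\cdots H_kK)=0\quad\text{for all $k\in\N$ and
$H_1,\dots,H_k\in\cS$.}
\end{equation}

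The remaining step follows Shulman \cite{shu}. Let
$T=\sum_{j=1}^mD_jH_j$, where $H_j\in\cS$ and each $D_j$ commutes
with $\cS$. Such operators are dense in $\cB$. The set
$N=\{H_1K,\dots,H_mK\}$ has $\rho_e(N)=0$, and $\rho_*(N)=0$ by
(\ref{prod}). Thus $\rho(N)=0$ by Theorem~BW. Each $D_j$ commutes
with the elements of $N$, so
$$
\|(TK)^n\|\leq\Bigl(\sum_{j=1}^m\|D_j\|\Bigr)^n\|N^n\|.
$$
Hence $r(TK)=0$. By (\ref{lsc}) this equality extends to all
$T\in\cB$.
\end{proof}

\subsection{Proof of Theorems~\ref{kap} and~\ref{hyp}}

Let $\cB$ be the algebra from Proposition~\ref{rad}. Under the
assumptions of Theorem~\ref{hyp}, there is a compact $K\neq0$ such
that $r(TK)=0$ for all $T\in\cB$. By Theorem~L, there is $x\neq0$ for
which $\cB x$ is not dense. Since $I\in\cB$, the closure of $\cB x$
is a non-trivial hyperinvariant subspace for $\cS$.

Under the assumptions of Theorem~\ref{kap}, the compact part of each
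$T\in\cS$ has the form $T-\mu I$. By Proposition~\ref{rad} it lies in
the intersection of $K(X)$ with the Jacobson radical of $\cB$. This
intersection is an algebra of Volterra operators. It is
triangularizable by Theorem~L, and hence so is $\cS$. \qed

\section{Semigroups with unimodular spectra}

To prove Theorem~\ref{circ}, we find a linear functional that is
bounded on both $\cS$ and $\cS^{-1}$, and we show that such a
functional is bounded on the whole group.

\subsection{Bounded functionals}

We use Loomis's theorem \cite{loo} that a bounded sequence with
countable spectrum is almost periodic. We state it with the spectrum
described by the Carleman transform, see \cite[Chapter~VI]{katz}.

\begin{thmap}
Let $h:\Z\to\C$ be bounded and let $E$ be a countable closed subset
of $\T$. Suppose that some holomorphic function on $\C\setminus E$
equals $\sum_{n\geq0}h(n)z^{-n-1}$ for $|z|>1$ and
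$-\sum_{n\geq1}h(-n)z^{n-1}$ for $|z|<1$. Then $h$ is almost
periodic.
\end{thmap}

\begin{lemma}\label{line}
Let $\cS$ be a semigroup in a Banach algebra $\cA$ such that
$1\in\cS$ and the spectrum of each element of $\cS$ is a countable
subset of $\T$. Let $\varphi$ be a continuous linear functional on
$\cA$ with $|\varphi|\leq c$ on $\cS\cup\cS^{-1}$. Then
$|\varphi|\leq c$ on the group generated by $\cS$.
\end{lemma}

\begin{proof}
An element of the group has the form $g=a_1^{m_1}\cdots a_k^{m_k}$
with $a_j\in\cS$ and $m_j\in\Z$. Put
$$
h(n)=\varphi\bigl(a_1^{m_1+n}\cdots a_k^{m_k+n}\bigr),\qquad n\in\Z.
$$
If $|n|\geq\max_j|m_j|$, then the exponents are all non-negative or
all non-positive, and so $|h(n)|\leq c$. In particular, $h$ is
bounded.

Consider the element $b=a_1\otimes\dots\otimes a_k$ of the $k$-fold
projective tensor power of $\cA$. It is the product of the commuting
elements $1\otimes\dots\otimes a_j\otimes\dots\otimes1$. Hence
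$\sigma(b)$ lies in the set $E=\sigma(a_1)\cdots\sigma(a_k)$, which
is a countable compact subset of $\T$. The formula
$$
\psi(x_1\otimes\dots\otimes x_k)=\varphi(a_1^{m_1}x_1\cdots
a_k^{m_k}x_k)
$$
defines a continuous linear functional on the tensor power, and
$h(n)=\psi(b^n)$ for all $n\in\Z$. The function
$z\mapsto\psi((z-b)^{-1})$ is holomorphic on $\C\setminus E$ and has
the two expansions required in Theorem~AP. Thus $h$ is almost
periodic. It follows that $h(n_i)\to h(0)$ for some sequence
$n_i\to+\infty$. Therefore $|\varphi(g)|=|h(0)|\leq c$.
\end{proof}

If $T\in I+K(X)$, then $\sigma(T)$ is countable and has connected
complement. Hence the closed algebra generated by $I$ and $T$
contains all resolvents and all Riesz projections of $T$. In
particular, if $T$ is invertible, then $T$ and $T^{-1}$ have the same
closed invariant subspaces.

\begin{lemma}\label{proj}
Let $\cS\subseteq I+K(X)$ be an irreducible semigroup such that
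$I\in\cS$ and all spectra of members of $\cS$ lie in $\T$. Let
$T\in\cS$ and $\zeta\in\sigma(T)\setminus\{1\}$, and let $P$ be the
Riesz projection of $T$ at $\zeta$. Then
$$
|\tr(PW)|\leq\rk P\quad\text{for all $W\in\cS\cup\cS^{-1}$.}
$$
\end{lemma}

\begin{proof}
The projection $P$ has finite rank. By Theorem~BW, $\rho(M)=1$ for
each finite $M\subseteq\cS$. By (\ref{conv}.1), the spectral radius
is at most $1$ on the absolutely convex hull of $\cS$. Put
$B=\frac12(I+\zeta^{-1}T)$. If $W\in\cS$, then $B^nW$ lies in this
hull, and so $r(B^nW)\leq1$ for all $n$.

Let $N=\frac12(\zeta^{-1}T-I)$, so that $B=I+N$. Let $m$ be the
largest non-negative integer for which $Q=N^mP\neq0$. The spectrum of
the restriction of $B$ to $\ker P$ lies in the open unit disk. Hence
$B^n(I-P)\to0$, and the binomial formula for $B^nP$ gives
$\binom nm^{-1}B^n\to Q$. By (\ref{lsc}),
\begin{equation}\label{qw}
r(QW)\leq\lim_{n\to\infty}\binom nm^{-1}\quad\text{for all $W\in\cS$.}
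\end{equation}

Suppose that $m\geq1$. Then $\tr(QW)=0$ for all $W\in\cS$, and hence
for all $W$ in the closed algebra $\cA$ generated by $\cS$. Since
$Q\in\cA$, we get $\tr((QW)^j)=0$ for all $W\in\cA$ and $j\in\N$.
Thus the finite rank operators $QW$ and $WQ$ are nilpotent for every
$W\in\cA$. This contradicts Theorem~L, because $\cA$ is unital and
irreducible.

So $m=0$ and $Q=P$. By (\ref{qw}), $r(PW)\leq1$, whence
$|\tr(PW)|\leq\rk P$ for $W\in\cS$. The semigroup $\cS^{-1}$
satisfies the same assumptions as $\cS$, and $P$ is the Riesz
projection of $T^{-1}$ at $\zeta^{-1}$. Therefore the estimate also
holds for $W\in\cS^{-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{circ}}

We may assume that $I\in\cS\subseteq I+K(X)$. Indeed, if $X$ is
finite dimensional, we only have to adjoin $I$. Otherwise we also
divide each operator by its scalar part, which is unimodular and
depends on the operator multiplicatively. Let $\cG$ be the group and
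$\cA$ the closed algebra generated by $\cS$. Then
$\cG\subseteq\cA\cap(I+K(X))$.

Suppose that the theorem fails. Passing to an inverse if necessary,
we find $T_0\in\cG$ and $\lambda\in\sigma(T_0)$ with $|\lambda|>1$.
Let $Q\in\cA$ be the Riesz projection of $T_0$ at $\lambda$. It is
non-zero and has finite rank.

First we reduce to the irreducible case. Choose a non-zero $x\in QX$
for which the dimension of $Q(\overline{\cA x})$ is minimal, and put
$$
Y=\overline{\cA x},\qquad Z=\{y\in Y:Q\cA y=\{0\}\}.
$$
These are closed $\cA$-invariant subspaces, and $x\notin Z$. Let
$Y_1$ be a closed invariant subspace with $Z\subsetneq Y_1\subseteq
Y$. Then $QY_1$ contains a non-zero vector $y$, and $y\in Y_1\cap
QX$. We have $Q(\overline{\cA y})\subseteq QY_1\subseteq QY$, and by
minimality these three spaces coincide. Hence $x\in QY_1\subseteq
Y_1$ and $Y_1=Y$. Thus $\cS$ acts irreducibly on $Y/Z$.

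The operators induced on $Y/Z$ by members of $\cS$ are compact
perturbations of the identity. Their spectra lie in $\T$, since the
resolvents of members of $\cS$ belong to $\cA$. The non-zero vector
$x+Z$ is annihilated by a power of $T_0-\lambda I$, so $\lambda$
remains an eigenvalue of $T_0$ on $Y/Z$. From now on we may therefore
assume that $\cS$ is irreducible on $X$.

{\bf Case 1.} Every member of $\cS$ is unipotent. By
Corollary~\ref{gen}, $\cS$ is triangularizable. Irreducibility forces
$\dim X=1$, and so $\cG=\{I\}$. This contradicts the choice of $T_0$.

{\bf Case 2.} Some member of $\cS$ has a spectral point other than
$1$. Let $P\in\cA$ be the corresponding Riesz projection. By
Lemmas~\ref{proj} and~\ref{line}, the functional $W\mapsto\tr(PW)$ is
bounded on $\cG$. For $U,V\in\cG$ the series
$$
\sum_{n=0}^\infty\tr(PUT_0^nV)\,z^{-n-1}
$$
therefore defines a holomorphic function in the region $|z|>1$. It
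agrees with $\tr(PU(zI-T_0)^{-1}V)$ for large $|z|$, and hence on the
connected set $\{|z|>1\}\setminus\sigma(T_0)$. Taking the residue at
$\lambda$, we obtain $\tr(PUQV)=0$.

By linearity and continuity, $\tr(PA)=0$ for all $A$ in the ideal
$\cJ$ of $\cA$ generated by $Q$. If $A\in\cJ$ and $j\in\N$, then
$A(PA)^{j-1}\in\cJ$, and so $\tr((PA)^j)=0$. Thus $PA$ and $AP$ are
nilpotent for all $A\in\cJ$. On the other hand, let $y\neq0$. Since
$\cA y$ is dense and $Q\neq0$, the space $\cJ y$ is non-zero. It is
$\cA$-invariant, and hence dense. Applying Theorem~L to $\cJ$ and
$P$, we reach a contradiction. \qed

\section{A unipotent semigroup in a non-unipotent group}

\subsection{Periodic band matrices}

Here we consider matrices indexed by $\Z$ and acting on $\ell_2(\Z)$.
We call a pair $(a,b)$ {\it admissible} if $a$ and $b$ are lower
triangular with ones on the main diagonal, have finitely many
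non-zero diagonals, and have a common period $N\in\N$. The last
condition means that $a_{i+N,j+N}=a_{i,j}$ and $b_{i+N,j+N}=b_{i,j}$
for all $i,j$. The number
$$
\gamma(a,b)=\Bigl(\prod_{j=1}^N|a_{j,j-1}-b_{j,j-1}|\Bigr)^{1/N}
$$
does not depend on the choice of the period. A {\it word} $w$ is a
non-empty product of two letters, without inverses. Its length is
$|w|$, and $w(a,b)$ is its value at the pair $(a,b)$.

For an interval $J\subseteq\Z$, let $x_J$ be the principal submatrix
of $x$ with indices in $J$. On bounded lower triangular matrices, the
map $x\mapsto x_J$ is a contractive unital homomorphism. We write
$x_-$ and $x_+$ for the submatrices corresponding to $\{j\leq0\}$ and
$\{i\geq1\}$. Let $\cV$ be the space of finitely supported matrices
$(c_{i,j})_{i\geq1,\,j\leq0}$.

The next lemma joins the two halves of $\Z$ in such a way that a
given word leaves them uncoupled, while $a-b$ couples them.

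\begin{lemma}\label{glue}
Let $(a,b)$ be admissible and let $w$ be a word. There are
$c,d\in\cV$ with $c_{1,0}\neq d_{1,0}$ such that for each $\eta\in\C$
the lower left block of
\begin{equation}\label{block}
w\left(\begin{pmatrix}a_-&0\\ \eta c&a_+\end{pmatrix},
\begin{pmatrix}b_-&0\\ \eta d&b_+\end{pmatrix}\right)
\end{equation}
is zero.
\end{lemma}

\begin{proof}
Let the first letter occur $p$ times in $w$ and the second $q$ times.
By symmetry we may assume that $p\geq1$. The lower left block of
(\ref{block}) equals $\eta(D_1c+D_2d)$, where
$$
D_1c=\sum w'(a_+,b_+)\,c\,w''(a_-,b_-).
$$
The sum runs over the $p$ occurrences of the first letter, and
$w',w''$ are the possibly empty parts of $w$ before and after the
occurrence. The map $D_2$ is defined in the same way for the second
letter. Since $a$ and $b$ are band matrices, $D_1$ and $D_2$ map
$\cV$ into itself.

Let $E_{i,j}$ be the matrix units in $\cV$, and let $N$ be a period
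of $(a,b)$. The rules $sE_{i,j}=E_{i+N,j}$ and $tE_{i,j}=E_{i,j-N}$
turn $\cV$ into a free module over $\C[s,t]$, with basis
$$
\{E_{i,j}:1\leq i\leq N,\ -N<j\leq0\}.
$$
By periodicity, $D_1$ and $D_2$ are module endomorphisms. Moreover,
$D_1E_{i,j}-pE_{i,j}$ and $D_2E_{i,j}-qE_{i,j}$ are linear
combinations of units $E_{i',j'}$ with $i'-j'>i-j$. If we order the
basis by $i-j$, the matrix of $D_1$ at $s=t=0$ is therefore
triangular with diagonal entries $p$. So the polynomial $\Delta=\det
D_1$ satisfies $\Delta(0,0)=p^{N^2}\neq0$. Put
$$
d=\Delta E_{1,0},\qquad c=-\adj(D_1)D_2E_{1,0},
$$
where $\adj$ denotes the adjugate matrix. Then $D_1c+D_2d=0$ and
$d_{1,0}=p^{N^2}$. The entry $(1,0)$ of $D_1c+D_2d$ is
$pc_{1,0}+qd_{1,0}$. Hence $c_{1,0}=-\frac qp\,d_{1,0}\neq d_{1,0}$.
\end{proof}

\begin{lemma}\label{step}
Let $(a,b)$ be admissible with $\gamma(a,b)>\frac12$, and let $w$ be
a word. Let $u_1,\dots,u_m$ be polynomials in two non-commuting
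variables, and let $\kappa_l>\|u_l(a,b)\|$ for $1\leq l\leq m$. Then
there is an admissible pair $(a',b')$ such that
\begin{itemize}\itemsep=-2pt
\item[\rm(\ref{step}.1)] $\|u_l(a',b')\|<\kappa_l$ for $1\leq l\leq m;$
\item[\rm(\ref{step}.2)] $\gamma(a',b')>\frac12;$
\item[\rm(\ref{step}.3)] $w(a',b')-I$ is nilpotent.
\end{itemize}
\end{lemma}

\begin{proof}
Take $c,d$ from Lemma~\ref{glue}. Choose $R\in\N$ such that the
entries of $a,b,c,d$ vanish for $i-j>R$. Let $L>2R|w|$ be a multiple
of a period of $(a,b)$, and split $\Z$ into the blocks
$(kL,(k+1)L]$, $k\in\Z$. Let $a^\circ$ and $b^\circ$ be the
corresponding block diagonal parts of $a$ and $b$. Extend $c$ by zero
to $\Z\times\Z$, and let $\widetilde c$ be the sum of its translates
by $(kL,kL)$, $k\in\Z$. Define $\widetilde d$ in the same way. The
translates occupy disjoint sets of rows and disjoint sets of columns,
so $\|\widetilde c\|=\|c\|$ and $\|\widetilde d\|=\|d\|$. For
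$\eta>0$ put
$$
a'=a^\circ+\eta\widetilde c,\qquad b'=b^\circ+\eta\widetilde d.
$$
This is an admissible pair with period $L$.

The matrix $u_l(a^\circ,b^\circ)$ is the block diagonal part of
$u_l(a,b)$, so its norm is at most $\|u_l(a,b)\|$. Also
$\|a^\circ\|\leq\|a\|$ and $\|b^\circ\|\leq\|b\|$. Hence we can fix
$\eta>0$, independently of $L$, so that (\ref{step}.1) holds. Next,
$$
\gamma(a',b')^L=\gamma(a,b)^L\,
\frac{\eta\,|c_{1,0}-d_{1,0}|}{|a_{1,0}-b_{1,0}|}.
$$
The fraction is positive and does not depend on $L$. Thus
(\ref{step}.2) holds if $L$ is large enough.

We claim that $w(a',b')$ is block diagonal. By periodicity it
suffices to consider an entry $(i,j)$ with $j\leq0<i$. It vanishes if
$i-j>R|w|$. Otherwise $i$ and $j$ lie in $J=(-L,L]$. On $J$ the
matrices $a'$ and $b'$ have the same principal submatrices as the two
matrices in (\ref{block}). Hence the entry vanishes by
Lemma~\ref{glue}. The diagonal blocks of $w(a',b')-I$ are strictly
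lower triangular of size $L$, which gives (\ref{step}.3).
\end{proof}

\subsection{Proof of Theorem~\ref{exa}}

Let $w_1,w_2,\dots$ be a sequence in which every word occurs
infinitely often. Start with $a_0=I+U$ and $b_0=I$, where $U$ is the
bilateral shift $Ue_j=e_{j+1}$. Then $\gamma(a_0,b_0)=1$. We
construct admissible pairs $(a_k,b_k)$ and numbers $n_k\in\N$ such
that
\begin{gather}
\|a_k\|<3,\qquad\|b_k\|<3,\qquad\gamma(a_k,b_k)>\tfrac12,\label{i1}\\
\bigl\|(w_j(a_k,b_k)-I)^{n_j}\bigr\|<j^{-n_j}\quad\text{for $1\leq
j\leq k$.}\label{i2}
\end{gather}
To pass from $k-1$ to $k$, apply Lemma~\ref{step} with $w=w_k$,
preserving the finitely many norm inequalities already obtained. Then
choose $n_k$ so that $(w_k(a_k,b_k)-I)^{n_k}=0$.

Let $N_k\geq k$ be a period of $(a_k,b_k)$. Let $A_k$ and $B_k$ be
the principal submatrices of $a_k$ and $b_k$ with indices
$0,\dots,N_k$. By (\ref{i1}), the orthogonal sums
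$A=\bigoplus_{k\geq1}A_k$ and $B=\bigoplus_{k\geq1}B_k$ are bounded
operators on a separable Hilbert space.

Let $w$ be a word and let $j$ be such that $w=w_j$. The sum of the
blocks $w(A_k,B_k)-I$ with $k<j$ is nilpotent. By (\ref{i2}), the sum
of the remaining blocks has spectral radius at most $1/j$. Since $j$
can be arbitrarily large, $w(A,B)$ is unipotent. In particular, $B$
is invertible.

Put $Z=AB^{-1}-I=\bigoplus_kZ_k$. The matrix $Z_k=(A_k-B_k)B_k^{-1}$
is strictly lower triangular and has the same first subdiagonal as
$A_k-B_k$. Therefore the entry $(N_k,0)$ of
$(I-zZ_k)^{-1}=\sum_nz^nZ_k^n$ is a polynomial $f_k(z)$ of degree
$N_k$, and its leading coefficient has modulus
$\gamma(a_k,b_k)^{N_k}>2^{-N_k}$.

Suppose that $r(AB^{-1})\leq1$. If $\re z>0$, then $|1+z^{-1}|>1$,
and so the operator
$$
I-zZ=z\bigl((1+z^{-1})I-AB^{-1}\bigr)
$$
is invertible. Hence there is $C$ such that $|f_k(z)|\leq C$ for all
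$k$ and all $z$ on the circle $|z-4|=3$. Cauchy's estimate for the
leading coefficient gives $2^{-N_k}\leq C\,3^{-N_k}$. This is false
for large $k$. Thus $r(AB^{-1})>1$. \qed

\section{Concluding remarks}

\subsection{The assumptions of Theorem~\ref{main}}

Both growth conditions in Theorem~\ref{main} are needed, even for
compact perturbations of the identity.

\begin{example}
Let $Vf(x)=\int_0^xf(t)\,dt$ on $L_2[0,1]$, and let $T=(I+V)^{-1}$
and $M=\{T,T^*\}$. Since $V+V^*\geq0$, the set $M$ consists of
unipotent contractions from $I+K(L_2[0,1])$. Thus $\rho(M)=1$. The
positive operator $TT^*$ is not unipotent. Otherwise it would equal
$I$, and $T$ would be a unipotent unitary operator different from
$I$. By (\ref{conv}.2), $\rho(M-I)>0$.
\end{example}

The proof of Corollary~\ref{gen} uses compactness only through the
equality $\rho(M)=\rho_*(M)$ and Theorem~L. Hence, in any Banach
algebra in which this equality holds for all finite sets, a semigroup
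$\cS$ of unipotent elements has the property that $\cS-1$ generates
an algebra of quasinilpotent elements. By \cite{st12}, this applies
to all hypocompact Banach algebras.

We do not expect the constant $4$ to be optimal. One-point sets show
that it cannot be less than $1$.

\begin{question}
Find the best constant in Theorem~$\ref{main}$.
\end{question}

\subsection{Further questions}

Theorem~\ref{hyp} deals with compact linear combinations of two
members of a semigroup. Our proof does not cover longer combinations,
because the products involved no longer lie in one coset of $K(X)$.

\begin{question}
Let $\cS$ be a semigroup of unipotent operators on an infinite
dimensional Banach space, and suppose that the linear span of $\cS$
contains a non-zero compact operator. Must $\cS$ have a non-trivial
closed invariant subspace?
\end{question}

Theorem~\ref{circ} extends the spectral content of
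\cite[Theorem~2.3]{ry} to infinite dimensions, but our proof does not
produce an invariant inner product.

\begin{question}
Let $\cS$ be an irreducible semigroup of scalar plus compact
operators with spectra in $\T$ on a Banach space. Does some dense
$\cS$-invariant linear subspace carry an inner product preserved by
$\cS$?
\end{question}

\small

\begin{thebibliography}{99}

\bibitem{bw} M.~A.~Berger and Y.~Wang, {\it Bounded semigroups of
matrices}, Linear Algebra Appl. {\bf166} (1992), 21--27.

\bibitem{car} T.~Carleman, {\it Extension d'un th\'eor\`eme de
Liouville}, Acta Math. {\bf48} (1926), 363--366.

\bibitem{gel} I.~Gelfand, {\it Zur Theorie der Charaktere der
Abelschen topologischen Gruppen}, Mat. Sbornik {\bf9} (1941), 49--50.

\bibitem{gui} P.~S.~Guinand, {\it On quasinilpotent semigroups of
operators}, Proc. Amer. Math. Soc. {\bf86} (1982), 485--486.

\bibitem{kap} I.~Kaplansky, {\it Fields and Rings}, 2nd ed.,
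University of Chicago Press, 1972.

\bibitem{katz} Y.~Katznelson, {\it An Introduction to Harmonic
Analysis}, 3rd ed., Cambridge University Press, 2004.

\bibitem{kol} E.~Kolchin, {\it On certain concepts in the theory of
algebraic matric groups}, Ann. of Math. {\bf49} (1948), 774--789.

\bibitem{lev} J.~Levitzki, {\it \"Uber nilpotente Unterringe}, Math.
Ann. {\bf105} (1931), 620--627.

\bibitem{lom} V.~I.~Lomonosov, {\it Invariant subspaces for the
family of operators which commute with a completely continuous
operator}, Funct. Anal. Appl. {\bf7} (1973), 213--214.

\bibitem{loo} L.~H.~Loomis, {\it The spectral characterization of a
class of almost periodic functions}, Ann. of Math. {\bf72} (1960),
362--368.

\bibitem{mor} I.~D.~Morris, {\it The generalised Berger--Wang formula
and the spectral radius of linear cocycles}, J. Funct. Anal. {\bf262}
(2012), 811--824.

\bibitem{nrr} E.~Nordgren, H.~Radjavi and P.~Rosenthal, {\it
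Triangularizing semigroups of compact operators}, Indiana Univ. Math.
J. {\bf33} (1984), 271--275.

\bibitem{rr} H.~Radjavi and P.~Rosenthal, {\it Simultaneous
Triangularization}, Springer, 2000.

\bibitem{ry} H.~Radjavi and B.~R.~Yahaghi, {\it A theorem of
Kaplansky revisited}, arXiv:1508.00183.

\bibitem{rs} G.-C.~Rota and W.~G.~Strang, {\it A note on the joint
spectral radius}, Indag. Math. {\bf22} (1960), 379--381.

\bibitem{shu} V.~S.~Shulman, {\it On invariant subspaces of Volterra
operators}, Funct. Anal. Appl. {\bf18} (1984).

\bibitem{st00} V.~S.~Shulman and Yu.~V.~Turovskii, {\it Joint
spectral radius, operator semigroups, and a problem of
W.~Wojty\'nski}, J. Funct. Anal. {\bf177} (2000), 383--441.

\bibitem{st12} V.~S.~Shulman and Yu.~V.~Turovskii, {\it Topological
radicals and joint spectral radius}, Funktsional. Anal. i Prilozhen.
{\bf46} (2012), no.~4, 61--82; see also arXiv:0805.0209.

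\bibitem{tur} Yu.~V.~Turovskii, {\it Volterra semigroups have
invariant subspaces}, J. Funct. Anal. {\bf162} (1999), 313--322.

\end{thebibliography}

\end{document}
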